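# Linear response of cavity QED materials with a uniform 1/N error, including critical points and coexisting phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the linear response of a short-range interacting lattice material in a cavity through properties of the bare material, and prove that the error is $O(1/N)$. The result holds at any collective coupling and any positive temperature, for linear, dipolar and full Peierls couplings. It requires no gap, decay of correlations, translation invariance or uniqueness of the phase. The random phase approximation must be applied to the bare susceptibilities as operators, before averaging, and the average is reweighted by a polariton determinant. In a single phase this proves the known saddle-point formula, also at zero temperature. At the thermal Dicke transition it gives the $N^{-1/2}$ correction to that formula. At phase coexistence the known formula can fail at leading order: we solve a model whose spectrum has four lines where it predicts two.

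## I. Introduction

Transmission and conductivity measurements on a material in a cavity probe its linear response [1]. A theory of this response is most useful if its only input is the material outside the cavity. For $N$ degrees of freedom coupled collectively to one mode, Román-Roche, Gómez-León, Luis and Zueco [2], building on Lenk *et al.* [3], obtained such a theory. Their response functions have the form of the random phase approximation (RPA), evaluated for the material in a self-consistent static field.

Reference [2] gives two derivations. One expands a path integral formally around a saddle point assumed to be static. The other factorizes three-point Green functions and leaves the proof of that step to future work. Neither bounds the error, and nonlinear Peierls couplings are excluded. Rigorous mean-field results concern the free energy [4] or the dynamics of intensive observables [5,6], whereas a response function is a commutator of such observables, which is smaller by $1/N$. Finite-size corrections have been computed diagrammatically away from transitions [3], and by graph expansions for the low-energy properties of a normal phase [7]. A recent analysis of interacting Dicke models lists the dressed spectrum of critical states as open [8].

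In this paper we derive a formula that remains valid where a single saddle point is insufficient, Eq. (12), and prove it with an $O(1/N)$ error. The main observation is that, in equilibrium, any product of collective operators containing a time derivative has an expectation value of order $1/N$, even when fluctuations are macroscopic. It is therefore enough to solve the equations of motion up to such products.

Several ingredients have precedents. Weighting static fields by an RPA determinant is the perturbed static path approximation of nuclear physics [9,10]. Here the susceptibilities are kept as operators, which makes the scheme asymptotically exact for interacting matter. The double-commutator scalar product comes from Rowe's equations-of-motion method [11], its relation to the Duhamel function from Ref. [12], and our partition function bounds adapt those of Hepp and Lieb [4]. The selection of an orientation by electromagnetic zero-point energy was proposed in Ref. [13]. Gaussian treatments of the Peierls coupling appear in Refs. [14].

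Section II defines the models. Section III states the result, proves it and compares it with Ref. [2]. Sections IV and V apply it to lattice electrons and to spin models. The appendices contain the technical estimates and the multimode case.

## II. Models in cavity QED materials

The material occupies $N$ sites of $\mathbb Z^d$ or of a torus. Each site carries a spin of bounded size or a bounded number of fermion orbitals; for fermions all operators are even. With $q=(a+a^\dagger)/\sqrt N$ and $p=i(a^\dagger-a)/\sqrt N$, we consider

$$H=\frac{N\Omega}{4}p^2+U(q),\qquad U(q)=\frac{N\Omega}{4}q^2+H_{\rm m}(q).\tag{1}$$

For a matter operator $A$, let

$$|A|_\nu=\inf\sum_{r\ge0}(1+r)^\nu\max_i\|A_{i,r}\|.\tag{2}$$

The infimum is over decompositions $A=N^{-1}\sum_{i,r}A_{i,r}$, with $A_{i,r}$ acting within distance $r$ of site $i$. We call $A(q)$ a *density* if, for all $k$ and $\nu$, $|\partial_q^kA|_\nu$ is bounded by a polynomial in $|q|$, uniformly in $N$. Examples are $q$ itself and lattice averages of local operators.

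We write $\{F,G\}=iN[F,G]$ and $F\circ G=(FG+GF)/2$. A prime on an operator denotes $\partial_q$. Let $h=H_{\rm m}/N$ and $j=h'$. The bare dynamics at frozen $q$ is generated by $\delta A=\{h,A\}$. We assume:

- **(M1)** $h$ is a Hermitian density, and each of $h',h'',\dots$ is bounded in operator norm uniformly in $q$ and $N$.
- **(M2)** If $A$ is a density, so is $e^{t\delta}A$, with bounds polynomial in $t$.

Both hold when $H_{\rm m}(q)$ is a finite-range sum of uniformly bounded terms at $q=0$ whose $q$-derivatives are bounded (Appendix A). This includes Peierls phases.

They also hold for the Hamiltonian of Ref. [2],

$$H_{\rm m}+\Omega a^\dagger a+\frac{\lambda}{\sqrt N}(a+a^\dagger)C_x+\zeta\frac{\lambda^2}{N\Omega}C_x^2,\tag{3}$$

whenever $H_{\rm m}$ and $C_x$ are finite-range sums of bounded terms. For $\zeta=0$, take $H_{\rm m}(q)=H_{\rm m}+\lambda qC_x$. For $\zeta=1$, a polaron transformation followed by $a\to ia$ gives Eq. (1), with every matter operator, including $H_{\rm m}$, replaced by $A(q)=e^{-i\lambda qC_x/\Omega}Ae^{i\lambda qC_x/\Omega}$.

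## III. Linear response theory

Let $\langle\cdot\rangle$ be the Gibbs state of $H$, $Z$ its partition function, and $\mathcal DF=\dot F=i[H,F]$. The response function is

$$\chi_{AB}(s)=\int_0^\infty dt\,e^{-st}\langle\{A(t),B\}\rangle=\langle\{(s-\mathcal D)^{-1}A,B\}\rangle ,\tag{4}$$

with $s=\eta-i\omega$ and broadening $\eta>0$. This is the normalization of Ref. [2]. The last form also defines $\chi$ for ${\rm Re}\,s<0$, where we set $\eta=|{\rm Re}\,s|$.

Omitting the expectation value from the bare Kubo formula defines an operator,

$$\hat\chi^0_{AB}=\{\tilde A,B\},\qquad \tilde A=(s-\delta)^{-1}A .\tag{5}$$

By (M2), both are densities. We build from them

$$\begin{gathered}u_A=A'-\hat\chi^0_{Aj},\qquad v_B=B'-\hat\chi^0_{jB},\\ \Gamma=\Omega^2+2\Omega\,\gamma(q)\,(h''-\hat\chi^0_{jj}),\qquad \Delta=s^2+\Gamma ,\end{gathered}\tag{6}$$

and, with $\omega_n=2\pi n/\beta$,

$$\hat\chi_{AB}=\hat\chi^0_{AB}+2\Omega\,u_A\Delta^{-1}v_B,\qquad \hat w=\prod_{n\ge1}\omega_n^2\,\Delta^{-1}(\omega_n).\tag{7}$$

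Two cutoffs make these operators well defined far from equilibrium. We will prove that both act only with probability $O(1/N)$.

First, $\gamma$ is smooth, compactly supported and equal to $1$ for $|q|\le1+2\sup\|j\|/\Omega$. Second, fix a smooth $\vartheta$ with values in $[0,1]$, supported in $(-1,1)$ and equal to $1$ near $0$. With $g(x)=[1-\vartheta(x)]/x$, we define

$$\Delta^{-1}=\epsilon^{-2}g(X)\Delta^\dagger,\qquad X=\frac{\Delta^\dagger\Delta}{\epsilon^2},\qquad \epsilon=\frac{|s|^2}{4}\min\Big(1,\frac{\eta|s|}{\Omega K}\Big),\tag{8}$$

where $K=2\Omega+4\sup\|h''\|$. Thus $\Delta^{-1}\Delta=1-\vartheta(X)$.

Finally, the *static ensemble* describes the bare material in a classical field:

$$\langle F\rangle_{\rm st}=\frac{\int dq\,{\rm tr}\,F(q)e^{-\beta U(q)}}{\int dq\,{\rm tr}\,e^{-\beta U(q)}},\qquad Z_{\rm st}=\sqrt{\frac{N}{4\pi\beta\Omega}}\int dq\,{\rm tr}\,e^{-\beta U(q)} .\tag{9}$$

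**Result.** *Assume (M1) and (M2), and let $A,B$ be densities. Uniformly for $\beta_0\le\beta\le\infty$, with any fixed $\beta_0>0$,*

$$\chi_{AB}(s)=\langle\hat\chi_{AB}(s)\rangle+O(1/N).\tag{10}$$

*At each finite $\beta$, $\langle\hat w\rangle_{\rm st}$ stays away from zero for large $N$, and*

$$Z\langle F\rangle=Z_{\rm st}\big[\langle F\hat w\rangle_{\rm st}+O(1/N)\big]\tag{11}$$

*for $F=1$, for any density, and for $F=\hat\chi_{AB}$. Consequently,*

$$\boxed{\;\chi_{AB}(s)=\frac{\langle\hat\chi_{AB}(s)\,\hat w\rangle_{\rm st}}{\langle\hat w\rangle_{\rm st}}+O(1/N).\;}\tag{12}$$

*The constants depend on the material only through $d$ and the bounds in (M1) and (M2). They grow at most polynomially in $|s|$ and $1/\eta$.*

The error therefore vanishes even for a broadening $\eta=N^{-\alpha}$, with some $\alpha>0$. The case $F=1$ determines the free energy through its term of order one.

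### A. Equations of motion for the retarded functions

#### 1. Collective operators

For use in Sec. III B we set $p=-(2i\kappa/N)\partial_q$ and $\Delta=s^2+\kappa^2\Gamma$, with $0<\kappa\le1$. The physical value is $\kappa=1$, and all estimates are uniform in $\kappa$. We take $\beta$ finite; $\beta=\infty$ follows as a limit at fixed $N$. With $\Phi=\Omega q+2j$, the exact equations of motion are

$$\dot q=\kappa\Omega p,\qquad \dot p=-\kappa\Phi,\qquad \dot A=\delta A+\kappa\Omega\,p\circ A',\tag{13}$$

and $\{p,A\}=2\kappa A'$.

A *word* is a product of factors $p$, densities, and unitaries $e^{itY}$, where $Y$ is a Hermitian polynomial of degree at most two in densities. Let $\mathcal S$ be the absolutely convergent superpositions of words, defined precisely in Appendix A. There we show that $\mathcal S$ contains the operators in Eq. (7) and is closed under products, adjoints, brackets, $\partial_q$ and $\mathcal D$. In particular, reordering factors only produces terms in $N^{-1}\mathcal S$. Appendix B shows that elements of $\mathcal S$ have bounded expectation values.

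Call $p$, $\Phi$ and the densities $\delta A$ *velocities*. Let $\mathcal I$ be the ideal formed by $N^{-1}\mathcal S$ and the superpositions of words containing a velocity. We use two equivalences:

- $F\equiv G$ means $F-G\in\mathcal I$.
- $F\simeq G$ means that $F-G$ consists of terms in $N^{-1}\mathcal S$ and of words containing two velocities.

By Eq. (13) and the Leibniz and Duhamel rules, $\dot F\in\mathcal I$ for all $F\in\mathcal S$. Also $1-\gamma\in\mathcal I$. Indeed, $|\Phi|\ge\Omega$ wherever $\gamma\ne1$, so $1-\gamma=(1-\gamma)g(\Phi/\Omega)\Phi/\Omega$.

#### 2. Sum-rule scalar product

Let $E_n$ and $\rho_n$ be the energies and Gibbs weights, and $E_{mn}=E_m-E_n$. Define

$$(F|G)=\langle\{\dot G,F^\dagger\}\rangle=N\sum_{mn}(\rho_n-\rho_m)E_{mn}F_{mn}^*G_{mn}.\tag{14}$$

This form is positive semidefinite, and its seminorm $\|F\|_E=\|F^\dagger\|_E$ is bounded for each $F\in\mathcal S$. Since $\mathcal D$ multiplies matrix elements by $iE_{mn}$, the resolvent $(s-\mathcal D)^{-1}$ has norm at most $1/\eta$. From Eq. (4),

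$$s\chi_{FG}=\langle\{F,G\}\rangle+(G^\dagger|(s-\mathcal D)^{-1}F).\tag{15}$$

Let $(F,G)_\beta=\beta^{-1}\int_0^\beta d\tau\,\langle e^{\tau H}Fe^{-\tau H}G\rangle$ be the Duhamel function. Using $\rho_n+\rho_m=(\rho_n-\rho_m)\coth(\beta E_{mn}/2)$, we obtain

$$N\beta\langle F\circ G\rangle=N\beta(F,G)_\beta+(F^\dagger|\varphi G),\qquad N\beta(F,\dot G)_\beta=\langle\{F,G\}\rangle .\tag{16}$$

Here $\varphi$ multiplies $G_{mn}$ by $\varphi(E_{mn})$, where

$$\varphi(E)=\frac{(\beta E/2)\coth(\beta E/2)-1}{E^2}=\sum_{n\ne0}\frac{1}{\omega_n(\omega_n-iE)},\tag{17}$$

with $n$ and $-n$ summed together. Because $|E\varphi(E)|\le\beta/2$,

$$N|\langle F\circ\dot G\rangle|\le\beta^{-1}|\langle\{F,G\}\rangle|+\tfrac12\|F\|_E\|G\|_E .$$

We apply this with $F\in\mathcal S$ and $G=q/\kappa$, $G=p/\kappa$ or $G=A$. In each case $\dot G$ and $\{F,G\}$ lie in $\mathcal S$, so the right side is bounded. By Eq. (13), these choices account for all velocities. Therefore

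$$\langle I\rangle=O(1/N)\quad\text{for all }I\in\mathcal I .\tag{18}$$

Call $R$ *null* if $\|R\|_E^2=O(1/N)$ and $\langle\{G,R\}\rangle=O(1/N)$ for all $G\in\mathcal S$. For $R\in\mathcal S$, the second condition implies the first by Eq. (14). If $R\simeq0$, the Leibniz rule gives $\{G,R\}\in\mathcal I$, so $R$ is null.

#### 3. Solving the equations of motion

Differentiating $(s-\delta)\tilde A=A$ in $q$ gives $s\tilde A'=u_A+\delta\tilde A'$. Equation (13) then yields

$$(s-\mathcal D)\tilde A=A-\kappa\Omega\,p\circ\tilde A'\simeq A-\frac{\kappa\Omega}{s}u_Ap .\tag{19}$$

For $A=\Phi$ we have $\Omega u_\Phi=\Omega v_\Phi\equiv\Gamma$. Introduce

$$\xi=p-\kappa\tilde\Phi ,$$

which lies in $\mathcal I$ because $s\tilde\Phi=\Phi+\delta\tilde\Phi$. For any $f\in\mathcal S$ we have $\dot f\xi\simeq0$. Hence Eqs. (13) and (19) give

$$(s-\mathcal D)(f\xi)\simeq f\Delta\,p/s .\tag{20}$$

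We will also need the brackets

$$\{\xi,B\}=2\kappa v_B,\qquad \{\xi,p\}=2\kappa^2\tilde\Phi'\equiv\frac{2}{\Omega s}(\Delta-s^2).\tag{21}$$

#### 4. The denominator is rarely small

Let $\theta=\theta(X)$, where $\theta$ is real, smooth, supported in $(-1,1)$ and equal to $1$ on the support of $\vartheta$. Put $x=\langle\theta^2\rangle$. We apply Eq. (15) to

$$F=s(s-\mathcal D)(\theta\xi)\simeq\Delta\theta p,\qquad G=\theta p .$$

On one hand, Eqs. (4), (18) and (21) give

$$\chi_{FG}=s\langle\{\theta\xi,\theta p\}\rangle=\frac2\Omega\langle\theta(\Delta-s^2)\theta\rangle+O(1/N).$$

Since $\theta\Delta^\dagger\Delta\theta\le\epsilon^2\theta^2$, the Cauchy–Schwarz inequality gives $|\langle\theta\Delta\theta\rangle|\le\epsilon x$.

On the other hand, $\langle\{F,G\}\rangle=O(1/N)$. Moreover, $\{\dot p,p\}=2\kappa^2\Phi'\le K$, so for $f\in\mathcal S$

$$\|fp\|_E^2=\langle f^\dagger\{\dot p,p\}f\rangle+O(1/N)\le K\langle f^\dagger f\rangle+O(1/N).$$

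Thus $\|G\|_E\le\sqrt{Kx}+O(N^{-1/2})$ and $\|F\|_E\le\epsilon\sqrt{Kx}+O(N^{-1/2})$. Equation (15) becomes

$$\frac2\Omega(|s|^2-\epsilon)\,x\le\frac{K\epsilon}{\eta|s|}\,x+O\big(\sqrt{x/N}+1/N\big).$$

By Eq. (8), the coefficient of $x$ is at least $3|s|^2/2\Omega$ on the left and at most $|s|^2/4\Omega$ on the right. Hence $x=O(1/N)$.

It follows that

$$\langle f\vartheta(X)\rangle=O(1/N)\quad\text{for all }f\in\mathcal S .\tag{22}$$

To see this, drop the words containing $p$ and multiply by $\gamma(q)$, both allowed by Eq. (18). What remains is $\equiv\theta b\theta$ with $b$ bounded in norm, and $|\langle\theta b\theta\rangle|\le\|b\|x$. In particular $f\vartheta(X)p$ is null, since its bracket with $G$ is $\equiv f\vartheta(X)\{G,p\}$.

#### 5. Dressed response functions

Every $I\in\mathcal I$ can now be written as $I=(s-\mathcal D)Y+R$, with $Y\in\mathcal S$ and $R$ null. Working word by word, Eqs. (19), (20) and (22) show that we may take

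$$\begin{aligned}Y&=sf\Delta^{-1}\xi&&\text{for } I=fp,\\ Y&=f\big(\tilde B+\kappa\Omega\,u_B\Delta^{-1}\xi\big)&&\text{for } I=fB,\ \ B=\Phi\text{ or }\delta A,\end{aligned}\tag{23}$$

and $Y=0$ for $I\in N^{-1}\mathcal S$. In the second line we used $\tilde B\in\mathcal I$ to drop $\dot f\tilde B$. For $f=1$ this is unnecessary, so that line then applies to any density $B$.

The key estimate is that, for null $R$,

$$(F|(s-\mathcal D)^{-1}R)=O(1/N)\quad\text{if }F\in\mathcal S\text{ or }F=p/\kappa .\tag{24}$$

In both cases $\dot F\in\mathcal I$. Equation (23) at $-s^*$ therefore gives $\dot F=(s^*+\mathcal D)Y+R_1$ with $R_1$ null. Equivalently, $s^*F=(s^*+\mathcal D)(F-Y)-R_1$. Since $s^*+\mathcal D$ is the adjoint of $s-\mathcal D$,

$$s\,(F|(s-\mathcal D)^{-1}R)=(F-Y|R)-(R_1|(s-\mathcal D)^{-1}R).\tag{25}$$

The first term equals $\langle\{\dot F^\dagger-\dot Y^\dagger,R\}\rangle=O(1/N)$. The second is at most $\|R_1\|_E\|R\|_E/\eta=O(1/N)$. This proves Eq. (24).

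For $s=\omega_n$ the bound improves to $O(1/N|\omega_n|)$. Indeed, $\tilde A=O(1/\omega_n)$, $\Gamma$ is bounded, and $\vartheta(X)=0$ for large $|n|$. Hence $Y$ and $R_1$ obey their bounds uniformly in $n$, and Eq. (25) supplies the extra factor.

Now set $\kappa=1$ and $Y=\tilde A+\Omega u_A\Delta^{-1}\xi$, so that $R=A-(s-\mathcal D)Y$ is null. Then

$$\chi_{AB}=\langle\{Y,B\}\rangle+\chi_{RB}.$$

The last term is $O(1/N)$ by Eqs. (15) and (24). By Eq. (21), $\{Y,B\}\equiv\hat\chi_{AB}$. This proves Eq. (10). We used finitely many operations, each costing at most a power of $|s|+1/\eta$, which gives the stated dependence of the constants.

### B. Imaginary time: the weight of each phase

It remains to replace the coupled state in Eq. (10) by the static ensemble. We do so by finding a quantity that is almost independent of $\kappa$.

#### 1. Flow equation

Let $f\in\mathcal S$ contain no factor $p$, and hold it fixed. Since $\partial_\kappa H=N\Omega p^2/2\kappa$,

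$$\partial_\kappa(\kappa Z\langle f\rangle)=Z\Big[\langle f\rangle-\frac\Omega2N\beta(f,p^2)_\beta\Big].$$

We use Eq. (16) twice, together with

$$p^2\circ f=p\circ(p\circ f)-\frac{\kappa^2}{N^2}f'',\qquad N\beta(p\circ f,p)_\beta=\frac2\Omega\langle f\rangle .$$

The second identity follows from $p=\dot q/\kappa\Omega$. The term $\langle f\rangle$ cancels. With $P=p/\kappa$ we obtain the exact relation

$$\frac{\partial_\kappa(\kappa Z\langle f\rangle)}{\kappa Z}=-\frac\Omega2\Big[(P|\varphi\,p\circ f)-(f^\dagger|\varphi\,p^2/\kappa)-\frac{\beta\kappa}{N}\langle f''\rangle\Big].\tag{26}$$

The operator $p^2/\kappa$ is null, because $\{G,p^2/\kappa\}=-4p\circ G'\in\mathcal I$ and its time derivative $-2p\circ\Phi$ lies in $\mathcal S$. By Eq. (17), $\varphi=\sum_{n\ne0}\omega_n^{-1}(\omega_n-\mathcal D)^{-1}$. The improved form of Eq. (24) then bounds the second term by a constant times $\sum_n(N\omega_n^2)^{-1}$. Only the first term of Eq. (26) survives, up to $O(1/N)$.

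#### 2. The polariton determinant

Take $f=FW_\kappa$, where $F\in\mathcal S$ contains no $p$ and

$$W_\kappa=\prod_{n\ge1}\Big(1+\frac{\kappa^2\Gamma(\omega_n)}{\omega_n^2}\Big).$$

Let $W^{(n)}$ be the same product without the factor $|n|$.

We first note that $\Gamma(-s)\equiv\Gamma(s)$. With $y_\pm=(\pm s-\delta)^{-1}j$, substituting $j=(\mp s-\delta)y_\mp$ in the second slot gives $\{y_+,j\}-\{y_-,j\}=-\delta\{y_+,y_-\}\in\mathcal I$.

For $s=\omega_n$ of either sign, Eq. (20) therefore gives

$$p\circ f\simeq(s-\mathcal D)Y_n,\qquad Y_n=FW^{(n)}\xi/s,$$

uniformly in $n$. By Eqs. (14) and (21),

$$(P|Y_n)=\langle\{Y_n,\Phi\}\rangle=\frac{2\kappa}{\Omega\omega_n}\langle FW^{(n)}\Gamma(\omega_{|n|})\rangle+O(1/N|\omega_n|).$$

Using Eq. (24) for the residuals and summing over $n$,

$$\frac\Omega2(P|\varphi\,p\circ f)=\sum_{n\ge1}\frac{2\kappa}{\omega_n^2}\langle FW^{(n)}\Gamma(\omega_n)\rangle+O(1/N)=\langle F\,\partial_\kappa W_\kappa\rangle+O(1/N).$$

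This cancels the explicit $\kappa$ dependence of $f$. Hence

$$\frac{d}{d\kappa}\big(\kappa Z\langle FW_\kappa\rangle\big)=\kappa Z\cdot O(1/N).$$

Appendix B shows that $\kappa Z\le Z_{\rm st}$, and that $\kappa Z\langle FW_\kappa\rangle\to Z_{\rm st}\langle F\rangle_{\rm st}$ as $\kappa\to0$ at fixed $N$. Integrating up to $\kappa=1$ gives

$$Z\langle FW_1\rangle=Z_{\rm st}\big[\langle F\rangle_{\rm st}+O(1/N)\big].\tag{27}$$

Now replace $F$ by $F\hat w$. Up to reordering, $\hat wW_1=\prod_n[1-\vartheta(X(\omega_n))]$, in which only finitely many factors differ from $1$. Equation (22) gives $\langle F\hat wW_1\rangle=\langle F\rangle+O(1/N)$, which proves Eq. (11). The lower bound in Eq. (B1) keeps $\langle\hat w\rangle_{\rm st}$ away from zero, and Eq. (12) follows.

By Eq. (27), the two cutoffs also act with probability $O(1/N)$ in the static ensemble.

### C. Comparison with the saddle-point theory

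Consider Eq. (3), let $c=C_x/N$, and use the index $x$ for $c$.

- For $\zeta=0$, $j=\lambda c$. Hence $u_A=-\lambda\hat\chi^0_{Ax}$ and $v_B=-\lambda\hat\chi^0_{xB}$.
- For $\zeta=1$, $A'=(\lambda/\Omega)\{A,c\}$ and $j=(\lambda/\Omega)\delta c$. Using $\delta\tilde A=s\tilde A-A$, we find $u_A\equiv(\lambda s/\Omega)\hat\chi^0_{Ax}$, $v_B=-(\lambda s/\Omega)\hat\chi^0_{xB}$ and $h''-\hat\chi^0_{jj}\equiv(\lambda s/\Omega)^2\hat\chi^0_{xx}$.

In both cases $\Delta\equiv(s^2+\Omega^2)(1+V\hat\chi^0_{xx})$. If the operators are replaced by numbers, Eq. (7) becomes

$$\chi^0_{AB}-\frac{\chi^0_{Ax}V\chi^0_{xB}}{1+V\chi^0_{xx}},\qquad V=\frac{2\lambda^2}{\Omega}\Big(\zeta-\frac{\Omega^2}{s^2+\Omega^2}\Big).\tag{28}$$

This is the formula of Ref. [2]. We now determine when the replacement is justified.

*Several phases.* Suppose the static joint moments of $q$ and the densities in Eqs. (5) and (6) converge to those of finitely many sharp values $\alpha$, with probabilities $P^0_\alpha>0$. On the support of $\gamma$ the densities are bounded, so all words converge as well. The cutoffs are inactive in each phase, and Eq. (12) gives

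$$\chi_{AB}\to\sum_\alpha P_\alpha\chi^{\alpha}_{AB},\qquad P_\alpha\propto P^0_\alpha\prod_{n\ge1}\frac{\omega_n^2}{\Delta_\alpha(\omega_n)}.\tag{29}$$

Here $\chi^\alpha$ is Eq. (7) evaluated in phase $\alpha$.

*One phase.* Take a translation-invariant model on a torus, and let $\mathcal F_N(q)=-(\beta N)^{-1}\ln{\rm tr}\,e^{-\beta U(q)}$. Suppose $\lim_N\mathcal F_N$ has a unique minimizer $q_*$, and $H_{\rm m}(q_*)$ has a unique translation-invariant equilibrium state. Then $q\to q_*$ by Laplace's method. The Gibbs states converge locally to that equilibrium state, which is ergodic by uniqueness [15].

The mean-square deviation of a lattice average is at most that of the average over a fixed block. By ergodicity, the latter is arbitrarily small for large blocks. The densities thus become sharp, Eq. (29) has one term, and Eq. (28) is exact in the limit.

At $T=0$ the same conclusion follows from Eq. (10), with energy in place of free energy. The trial state of Appendix B shows that the ground state minimizes $\langle U\rangle/N$ up to $O(1/N)$, which again fixes $q_*$ and the local state.

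*Clustering matter.* Suppose that densities have variance $O(1/N)$ in the bare Gibbs state at each $q$ in the support of $\gamma$. This holds for independent emitters, and for finite-range interactions at sufficiently high temperature [16].

Expand each word to second order around the mean values at fixed $q$. The linear terms average to zero. In the remainder, move the two deviations to opposite ends and apply the Cauchy–Schwarz inequality, which gives $O(1/N)$. Therefore

$$\chi_{AB}=\frac{\int dq\,\gamma\,e^{-\beta N\mathcal F_N}\,w(q)\,\chi_{AB}(q)}{\int dq\,\gamma\,e^{-\beta N\mathcal F_N}\,w(q)}+O(1/N),\tag{30}$$

where $w(q)$ and $\chi_{AB}(q)$ are Eq. (7) evaluated on bare thermal averages. This one-dimensional integral is accurate uniformly across superradiant transitions of either order.

## IV. Lattice electrons in a cavity

Consider the full Peierls coupling

$$H_{\rm m}(q)=-\sum_{ik}t_{ik}e^{i\lambda_{ik}q}c_i^\dagger c_k+H_{\rm int},\qquad\lambda_{ik}=-\lambda_{ki},$$

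with bounded finite-range hoppings and interactions, and bounded $\lambda_{ik}$. Magnetic fields, disorder and edges are allowed.

Add probe vector potentials $\alpha_r$, $r=x,y$, as further Peierls phases, with $\alpha_x$ having the profile of the cavity mode. The currents are $j_r=\partial h/\partial\alpha_r$. The conductivity $\sigma$ and the bare conductivity operator $\hat\sigma^0$ are defined by

$$s\sigma_{rr'}=\langle\partial_r\partial_{r'}h\rangle-\chi_{j_rj_{r'}},\qquad s\hat\sigma^0_{rr'}=\partial_r\partial_{r'}h-\hat\chi^0_{j_rj_{r'}} .$$

Then $u_{j_r}=s\hat\sigma^0_{rx}$ and $v_{j_{r'}}=s\hat\sigma^0_{xr'}$, and Eq. (10) gives

$$\sigma_{rr'}=\big\langle\hat\sigma^0_{rr'}-2\Omega s\,\hat\sigma^0_{rx}\Delta^{-1}\hat\sigma^0_{xr'}\big\rangle+O(1/N),\qquad \Delta\equiv s^2+\Omega^2+2\Omega s\,\hat\sigma^0_{xx}.\tag{31}$$

At $T>0$ the average can be taken with the static weights of Eq. (12). No expansion of the Peierls phase is involved.

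As a check, insert the continuum value $2\Omega s\sigma^0_{xx}=\omega_{\rm p}^2s^2/(s^2+\omega_{\rm c}^2)$, with plasma and cyclotron frequencies $\omega_{\rm p}$ and $\omega_{\rm c}$. The zeros of $\Delta$ are then the Landau polaritons found in Ref. [2].

## V. Spin models in a cavity

### A. Dicke model on the critical line

Take $H_{\rm m}=\frac{\omega_z}{2}\sum_i\sigma_i^z$, $C_x=\sum_i\sigma^x_i$ and $\zeta=0$. With $\varepsilon^2=\omega_z^2+4\lambda^2q^2$,

$$\mathcal F=\frac{\Omega q^2}{4}-\frac1\beta\ln\Big(2\cosh\frac{\beta\varepsilon}{2}\Big),\qquad \chi^0_{xx}(q)=\frac{2\omega_z^2\tanh(\beta\varepsilon/2)}{\varepsilon\,(s^2+\varepsilon^2)} .$$

The function $\mathcal F$ has positive second derivative with respect to $q^2$. On the critical line $4\lambda^2\tanh(\beta\omega_z/2)=\Omega\omega_z$, it therefore reads $\mathcal F(0)+bq^4+O(q^6)$ with $b>0$. All integrands in Eq. (30) are even near $q=0$, so Laplace's method gives

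$$\chi_{xx}=\chi_{xx}(q{=}0)+\frac{c_4}{2}\,\frac{\partial_q^2\chi_{xx}(q{=}0)}{\sqrt{\beta bN}}+O(1/N),\qquad c_4=\frac{\int y^2e^{-y^4}dy}{\int e^{-y^4}dy}.\tag{32}$$

The first term is the saddle-point result. The second is nonzero for real $s$, since $\chi^0_{xx}$ decreases strictly with $\varepsilon$. The saddle-point error is thus of order $N^{-1/2}$ here, and Eq. (12) captures it.

### B. Orientational order: failure of the single saddle point

Place molecules on a periodic square lattice, each oriented along $x$ ($\tau_i=1$) or $y$ ($\tau_i=-1$). Each has a transition resonant with an $x$-polarized mode. We take $\zeta=1$ and

$$H_{\rm m}=-J\sum_{\langle ik\rangle}\tau_i\tau_k+\frac\Omega2\sum_i\sigma^z_i,\qquad C_x=\sum_i\frac{1+\tau_i}{2}\sigma_i^x .$$

For $\zeta=1$, the static ensemble is the bare Gibbs state together with an independent Gaussian $q$ concentrated at $0$. At $q=0$,

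$$\hat\chi^0_{xx}=\frac{2\Omega\hat\mu}{s^2+\Omega^2},\qquad\hat\mu=-\frac1N\sum_i\frac{1+\tau_i}{2}\sigma_i^z .$$

Below the Ising critical temperature, $N^{-1}\sum_i\tau_i$ converges in law to $\pm m_0$ with equal probabilities, where $m_0=(1-\sinh^{-4}2\beta J)^{1/8}$ [17]. Hence $\hat\mu$ takes the two values

$$\mu_\pm=\tfrac12(1\pm m_0)\tanh(\beta\Omega/2).$$

In each phase,

$$\Delta=\frac{(s^2+\Omega_1^2)(s^2+\Omega_2^2)}{s^2+\Omega^2},\qquad \Omega_{1,2}=\sqrt{\Omega^2+\lambda^2\mu}\pm\lambda\sqrt\mu .$$

Euler's product for $\sinh$ and $\Omega_1\Omega_2=\Omega^2$ give $w\propto[\sinh(\beta\Omega_1/2)\sinh(\beta\Omega_2/2)]^{-1}$. Equation (29) becomes

$$\begin{aligned}\chi_{xx}&\to\sum_\pm P_\pm\frac{2\Omega\mu_\pm(s^2+\Omega^2)}{(s^2+\Omega^2)^2+4\lambda^2\mu_\pm s^2},\\ P_\pm&\propto\Big[\cosh\big(\beta\sqrt{\Omega^2+\lambda^2\mu_\pm}\big)-\cosh\big(\beta\lambda\sqrt{\mu_\pm}\big)\Big]^{-1}.\end{aligned}\tag{33}$$

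For every $\lambda>0$ and $0<T<T_c$, this spectrum has four lines at positive frequency. Equation (28) gives only two, whichever bare state is used. It describes each pure phase, but it does not describe the Gibbs state.

Averaging Eq. (28) with the bare probabilities $1/2$ is also incorrect. Since $\Delta(\omega_n)$ increases with $\mu$, we have $P_+<P_-$. By Eq. (11), the order parameter tends to $(P_+-P_-)m_0<0$, whereas it vanishes without the cavity. A single mode thus changes an intensive equilibrium average at order one, although the mean field is zero and the free energy per site is unchanged.

### C. The rate is optimal

Take $H_{\rm m}=\frac{\omega_x}{2}\sum_i\sigma_i^x$ and $C_x=\sum_i\sigma^x_i$, with $\omega_x,\lambda>0$, $\zeta=0$ and $T=0$. Probe with $A=B=N^{-1}\sum_i\sigma^z_i$. Each $\sigma_i^x$ is conserved, and flipping one displaces the oscillator. Exactly,

$$\chi_{AA}=\sum_{k\ge0}\frac{e^{-\bar n}\bar n^k}{k!}\frac{2E_k}{s^2+E_k^2},\qquad E_k=\varepsilon_0-\Omega\bar n+k\Omega ,$$

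where $\bar n=4\lambda^2/N\Omega^2$ and $\varepsilon_0=\omega_x+4\lambda^2/\Omega$. The $1/N$ term has a pole at the sideband $s^2=-(\varepsilon_0+\Omega)^2$.

In Eq. (7), $\Delta=s^2+\Omega^2$ and all other denominators are $s^2+(\omega_x+2\lambda q)^2$. Moreover, $q$ is Gaussian with mean $2\lambda/\Omega$ and variance $1/N$. The $1/N$ term of $\langle\hat\chi_{AA}\rangle$ therefore has poles only at $s^2=-\varepsilon_0^2$ and $s^2=-\Omega^2$. The two terms differ, so the error in Eq. (10) cannot be improved to $o(1/N)$.

## VI. Conclusions

The response of a short-range lattice material in a cavity is determined, up to $O(1/N)$, by its bare susceptibility operators in a static field. The saddle-point theory of Ref. [2] is the special case in which these operators do not fluctuate. Their fluctuations produce the leading correction at the thermal Dicke transition and can change the limit itself at phase coexistence.

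The proof needs a fixed number of modes and a nonzero broadening. It does not cover continuum systems or the intrinsic all-to-all interactions also treated in Ref. [2]. The constants in Eq. (11) depend on $\beta$, so the weights of coexisting phases at exactly zero temperature remain undetermined. The bare susceptibilities must still be computed for each material.

## Appendix A: Densities and words

Counting overlapping balls gives $\|A\|\le|A|_0$ and $|\{A,B\}|_\nu\le C|A|_{\nu+d}|B|_{\nu+d}$. Brackets of densities are therefore densities.

We use the Lieb–Robinson bound in the following form [18]. Under a finite-range Hamiltonian, an operator $O$ supported within radius $r$ can be approximated at time $t$ within radius $r+l$, with error at most $C\|O\|(1+r)^de^{v|t|-l}$. The velocity $v$ is proportional to the interaction strength, here $O(1+|q|)$. Telescoping over $l$ gives

$$|e^{t\delta}A|_\nu\le C\big[1+(1+|q|)|t|\big]^\nu|A|_\nu .$$

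Derivatives are controlled by iterating

$$\partial_qe^{t\delta}A=e^{t\delta}A'+\int_0^tdt'\,e^{(t-t')\delta}\{j,e^{t'\delta}A\}.$$

This proves (M2).

For $\zeta=1$, the same bound shows that conjugation by $e^{-i\lambda qC_x/\Omega}$ preserves densities. The evolution $e^{t\delta}$ is conjugate to the one at $q=0$, and each $h^{(k)}(q)$ is unitarily equivalent to $h^{(k)}(0)$. Hence (M1) and (M2) hold.

An element of $\mathcal S$ is an integral of words against a complex measure, subject to three conditions, uniformly in $N$ and $\kappa$:

1. The densities, and the coefficients and numbers of terms of the polynomials $Y$, obey common bounds.
2. The number of factors per word that are not uniformly bounded in norm is bounded.
3. The measure integrates $R^k\prod_l(1+|t_l|)^m$ for all $R$ and $m$, where $k$ is the word length and $t_l$ are the parameters of its unitaries.

Any derivation $\partial$ satisfies the Leibniz rule and the Duhamel rule

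$$\partial e^{itY}=i\int_0^tdt'\,e^{it'Y}(\partial Y)e^{i(t-t')Y}.$$

These rules reduce brackets and derivatives of words to those of $p$ and of densities. They cost powers of $k$ and $t_l$ and add a bounded number of factors. Thus $\mathcal S$ has the stated closure properties. Moving the factors $p$ to the right writes each element as a finite sum $\sum_kf_k(q)p^k$, with $\|f_k(q)\|$ polynomially bounded.

The functions $g$, $\vartheta$ and $\theta$ have all derivatives in $L^2$. Their Fourier transforms therefore have finite absolute moments, so $g(X)$, $\vartheta(X)$, $\theta(X)$ and $g(\Phi/\Omega)$ lie in $\mathcal S$.

Because of $\gamma$, $\Gamma(\omega_n)$ is bounded uniformly in $n$ and $q$. Each factor of $W_\kappa$ or $\hat w$ has the form $1+n^{-2}x_n$, where $x_n$ is a superposition of words of bounded length with uniformly bounded factors. Expanding the product verifies condition 3, since $\prod_n(1+Cn^{-2})<\infty$ for every $C$.

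## Appendix B: Partition function and moments

The kinetic term is $-(\kappa^2\Omega/N)\partial_q^2$, and $U''\le NK/4$. We claim that

$$e^{-\beta\kappa\sqrt{\Omega K/8}}\,Z_{\rm st}\le\kappa Z\le Z_{\rm st}.\tag{B1}$$

The upper bound is the Golden–Thompson inequality.

For the lower bound, resolve the identity into Gaussian packets with center $q$, wave number $k$ and position variance $\ell^2$, times eigenvectors of $U(q)$. The mean energy of such a state exceeds $\kappa^2\Omega k^2/N$ plus the eigenvalue by at most

$$\frac{\kappa^2\Omega}{4N\ell^2}+\frac{NK\ell^2}{8}.$$

The minimum over $\ell$ is $\kappa\sqrt{\Omega K/8}$. Jensen's inequality and integration with $dq\,dk/2\pi$ give the claim.

By (M1), $N(\Omega q^2/8-C)\le U\le N(\Omega q^2/2+C)$. With Eq. (B1) this gives $Z(\beta/2)/Z(\beta)\le Ce^{C\beta N}$. By Markov's inequality, all moments of $H/N$ are bounded uniformly in $N$, $\kappa$ and $\beta\ge\beta_0$.

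Let $\Lambda=1+\Omega(q^2+p^2)/4$. Expressing $q$ and $p$ through ladder operators shows that a monomial of degree $l$ is bounded relative to $\Lambda^{l/2}$. An eigenvector $\psi$ of energy $E$ obeys $\Lambda\psi=(1+E/N-h)\psi$. Commuting $h$ through $\Lambda^k$ and using (M1),

$$\|\Lambda^{k+1}\psi\|\le C_k(1+|E|/N)\|\Lambda^{k+1/2}\psi\|.$$

Since $\|\Lambda^{k+1/2}\psi\|^2\le\|\Lambda^{k+1}\psi\|\|\Lambda^k\psi\|$, induction bounds $\|\Lambda^k\psi\|$ by a polynomial in $|E|/N$. All moments of $q$ and $p$ are therefore bounded. By the Cauchy–Schwarz inequality, so is the expectation value of each element of $\mathcal S$.

Finally, fix $N$ and let $F(q)$ be Hermitian, smooth and compactly supported. Applying Eq. (B1) to $U+tF$, with the corresponding $K$, gives $\kappa Z(t)\to Z_{\rm st}(t)$ as $\kappa\to0$. Both logarithms are convex in $t$, so their derivatives converge and $\langle F\rangle\to\langle F\rangle_{\rm st}$. The moment bounds extend this to polynomially bounded $F$. Since $W_\kappa\to1$ in norm, the limit used in Eq. (27) follows.

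## Appendix C: Multimode cavity

For a fixed number $M$ of modes, rescale the quadratures so that

$$H=\frac{N\Omega}{4}\sum_kp_k^2+\frac{N}{4\Omega}\sum_k\Omega_k^2q_k^2+H_{\rm m}(\mathbf q).$$

Then $j_k=\partial_kh$, $\Phi_k=\Omega_k^2q_k/\Omega+2j_k$, $u_A$ and $v_B$ are vectors, and

$$\Delta_{kl}=(s^2+\Omega_k^2)\delta_{kl}+2\Omega\gamma\,(\partial_k\partial_lh-\hat\chi^0_{j_kj_l}).$$

Equations (10)–(12) hold with $\hat w=\prod_n\det[\omega_n^2\Delta^{-1}(\omega_n)]$ and with the prefactor of $Z_{\rm st}$ raised to the power $M$. The proof changes in three places.

1. Functions of $X$ are taken on $\mathbb C^M$ times the matter space, and entries of matrix exponentials are admitted in words. The constant $K$ bounds the matrix $2\partial_k\Phi_l$. To show $1-\gamma\in\mathcal I$, use $\sum_k\Phi_k^2/\Omega^2$ in place of $\Phi/\Omega$, taking $\gamma=1$ on a large enough ball.

2. In Sec. III A 4, apply the estimate to each row of $\theta(\Delta\Delta^\dagger/\epsilon^2)$ and sum over rows. This bounds the matrix trace of $\theta^2$. Cyclic reordering inside that trace replaces $\Delta\Delta^\dagger$ by $\Delta^\dagger\Delta$, up to $N^{-1}\mathcal S$.

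3. In Sec. III B, use $\kappa^MZ$, $W_\kappa=\prod_n\det(\Delta/\omega_n^2)$ and $\Gamma(-s)\equiv\Gamma(s)^T$. For mode $k$, take $Y_n=FW^{(n)}[{\rm adj}(\Delta/s^2)\,\xi]_k/s$. The sum over $k$ is then Jacobi's formula for $\partial_\kappa W_\kappa$.
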